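\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\ze}{\mathbb Z}
\newcommand{\re}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\col}{\colon}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Convex tilings hidden in abelian coverings of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We answer a question of Oda on tilings hidden in crystals. Let $\Gamma$ be a graph of genus $g\ge 2$, and let $X\subset\re^d$ be the standard realization of a covering of $\Gamma$ with group $\ze^d$. Oda proved that, for $d=g$, the crystal $X$ lies in the walls of a translate of the Voronoi tiling of its period lattice, and he expected a similar statement for $d<g$. We show that, for every $\Gamma$ and every $d<g$, almost no covering has this property. If tiles of arbitrary convex shape are allowed, the answer changes when $d$ has order $\sqrt g$. For $d\ge\sqrt{10g}+1$, every crystal lies in the walls of a tiling by the lattice translates of one parallelepiped. For $d\le\sqrt g$, almost every crystal requires an unbounded number of orbits of tiles.
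\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Let $\Gamma$ be a finite connected graph of genus $g\ge2$. Kotani and Sunada \cite{KS} associated with each connected covering of $\Gamma$ with group $\ze^d$ a periodic network of segments in a Euclidean space of dimension $d$. This network is the \emph{standard realization} of the covering. We call it a \emph{crystal}, and we call $d$ the \emph{rank} of the covering. The honeycomb and the diamond are crystals of maximal abelian coverings, for which $d=g$. The triangular lattice, the body-centered cubic lattice and the lonsdaleite come from coverings with $d<g$. An account of the theory is given in \cite{S}; see also \cite{Ba}.

A tiling of the space is \emph{hidden} in a crystal if the crystal does not meet the interior of any tile. Which tilings are hidden in a given crystal? For maximal abelian coverings, Oda \cite{O} proved that a translate of the Voronoi tiling of the period lattice is always hidden. Thus a tiling by rhombic dodecahedra is hidden in the diamond. His proof uses the description of the Voronoi cell that he and Seshadri found in their work on compactified Jacobians of nodal curves \cite{OS}; this cell is also studied in \cite{BHN} and \cite{Am}. In the language of \cite{MZ}, the theorem says that the image of the tropical Abel--Jacobi map lies in a translate of the theta divisor.

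In the introduction of \cite{O}, Oda stated the expectation that the crystal of every free abelian covering hides a periodic convex polyhedral tiling, such as a translate of the Voronoi tiling of the period lattice. He verified the Voronoi statement for the lonsdaleite, where $g=5$, $d=3$ and the tiles are hexagonal prisms. We know of no later result on the question.

The expectation has several readings. If no restriction is put on the number of tiles per period, it holds for an elementary reason: when $d\ge 2$, every segment of the crystal lies in a rational hyperplane (see Proposition \ref{trivial}). The content of Oda's theorem is that one tile per period suffices and that this tile is the Voronoi cell. So there are two questions for non-maximal coverings. Is the Voronoi tiling hidden? If it is not, is there a hidden tiling with one convex tile per period, or at least with a bounded number of them? We answer the first question for every rank. For the second, we determine up to an absolute constant factor the rank at which the answer changes.

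\subsection{The results}

After the choice of a basis of $H_1(\Gamma,\ze)$, a covering of rank $d$ is given by a $d\times g$ integer matrix $A$ defining a surjection $\ze^g\to\ze^d$. We denote its crystal by $X_A$, and we use coordinates in which the period lattice is $\ze^d$. Let $\A_d(R)$ be the set of these matrices with entries in $[-R,R]$. A property holds for \emph{almost all} coverings of rank $d<g$ if the proportion of $\A_d(R)$ satisfying it tends to $1$ as $R\to\infty$. The \emph{size} of a periodic tiling is its number of $\ze^d$-orbits of tiles.

Our first result, proved in Theorem \ref{main1}, says that the Voronoi statement fails over every graph as soon as the rank is not maximal.

\begin{Thm}\label{thmA}
Let $1\le d<g$ and $N\ge1$. For almost all coverings of $\Gamma$ of rank $d$, the crystal hides no translate of the Voronoi tiling of its period lattice. More generally, it hides no Voronoi tiling of a periodic set with at most $N$ orbits.
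\end{Thm}

The body-centered cubic lattice is an explicit counterexample to the Voronoi statement, and there is a similar one in every dimension $d\ge 2$ (see Remark \ref{bcc}).

Theorem \ref{thmA} holds because a typical crystal is nearly dense at the scale of a Voronoi cell. This says nothing about long and thin tiles, which may fit between the segments of the crystal. Such tiles do exist when the rank is large, as we prove in Theorem \ref{main3}.

\begin{Thm}\label{thmB}
If $d\ge\sqrt{10g}+1$, then the crystal of every covering of $\Gamma$ of rank $d$ hides a face-to-face tiling by the $\ze^d$-translates of one parallelepiped.
\end{Thm}

This tiling is a translate of the Voronoi tiling of the period lattice for a suitable inner product. Hence, in this range, Oda's theorem extends to all coverings once the metric is allowed to vary.

When the rank is small, no choice of shape helps. The following is Theorem \ref{main2}.

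\begin{Thm}\label{thmC}
Suppose that $1\le d\le\sqrt g$. There is a constant $C$, depending only on $\Gamma$ and $d$, such that for all $N,R\ge1$ the proportion of the matrices $A\in\A_d(R)$ for which $X_A$ hides a periodic tiling of size at most $N$ is at most
\[
C\,N^{d^3+1}R^{-1/d^2}.
\]
\end{Thm}

So for almost all such coverings, the size of every hidden tiling is at least a fixed positive power of $R$. In the proof, the flatness theorem attaches to each edge of $\Gamma$ an integral linear form that is small both on the edge and on a largest tile. These forms have bounded coordinates in a basis of $\ze^d$ adapted to the tile. We have no control over this basis, and it involves $d^2$ unknowns. Edmonds' theorem on disjoint bases shows that $d^2$ independent edges suffice to eliminate them.

Theorems \ref{thmB} and \ref{thmC} place the transition at rank of order $\sqrt g$ for every graph. We do not determine what happens for a general graph between $\sqrt g$ and $\sqrt{10g}+1$. We do show in Proposition \ref{sharp} that Theorem \ref{thmC} becomes false if $\sqrt g$ is replaced by $\sqrt g+1$.

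\subsection{Notation and terminology}

Graphs may have loops and multiple edges. The \emph{genus} of a connected graph is its first Betti number. A \emph{bouquet} is a graph with one vertex. The graph $\Gamma$ is always finite, connected and of genus $g\ge2$. Constants denoted by $C_i$, and those implied by $O(\cdot)$, depend only on $\Gamma$ and $d$.

We write $\|\cdot\|$ for the usual Euclidean norm on $\re^d$ and on its dual, and $\vol$ for the usual volume. A \emph{covector} is a linear form on $\re^d$ with integer coefficients. A \emph{convex body} is a compact convex set with nonempty interior. The \emph{width} of a convex body $P$ along a linear form $\xi$ is
\[
\wid_\xi(P):=\max_P\xi-\min_P\xi=\max_{P-P}\xi.
\]

A \emph{periodic tiling} is a locally finite, $\ze^d$-invariant family of $d$-dimensional convex polytopes that cover $\re^d$ and have disjoint interiors. We do not require it to be face-to-face, although the tilings that we construct are. The volumes of representatives of the orbits of tiles add up to $1$. Hence a tiling of size at most $N$ has a tile of volume at least $1/N$.

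\section{Crystals and hidden tilings}

\subsection{Standard realizations}\label{standard}

We recall the construction of \cite{KS} in the form used in \cite[Section 2]{O}. Orient the edges of $\Gamma$, and give $C_1(\Gamma,\re)$ the inner product for which they are orthonormal. Set $H:=H_1(\Gamma,\re)$ and $H_\ze:=H_1(\Gamma,\ze)$, and let $\pi\col C_1(\Gamma,\re)\to H$ be the orthogonal projection.

A covering of rank $d$ is given by a surjection $A\col H_\ze\to\ze^d$, which we extend to a linear map $A\col H\to\re^d$. Let $E_A$ be the orthogonal complement of its kernel in $H$. The standard realization is obtained by projecting orthogonally to $E_A$ the polygonal curves in $C_1(\Gamma,\re)$ traced by the walks from a base vertex. Its period lattice is the projection of $H_\ze$.

We identify $E_A$ with $\re^d$ by means of $A$. The period lattice becomes $\ze^d$, and the norm of $E_A$ becomes
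\[
|x|_A:=\min\{|h| : h\in H,\ Ah=x\}.
\]
Voronoi tilings are taken with respect to this norm unless we say otherwise. For an edge $e$, choose a path from the base vertex to the source of $e$, and let $p_e$ be its $1$-chain. Put
\[
x_e:=A\pi(p_e)\quad\text{and}\quad v_e:=A\pi(e).
\]
The crystal is then
\begin{equation}\label{crystal}
X_A=\bigcup_e\big(x_e+[0,1]\,v_e+\ze^d\big).
\end{equation}
Since $\pi$ kills coboundaries, we have $v_e=0$ for a bridge $e$, and $v_e=v_{e'}$ for two coherently oriented edges meeting at a vertex of valence $2$.

Fix a spanning tree of $\Gamma$, and let $e_1,\dots,e_g$ be the edges outside it. Their fundamental cycles form a basis of $H_\ze$, which we use to write $A$ as a matrix. Let $Q$ be the Gram matrix of this basis and $\tau:=\det Q$. Each $\pi(e)$ has integral inner products with $H_\ze$, so $\tau v_e\in\ze^d$. The vectors $\pi(e_1),\dots,\pi(e_g)$ form the dual basis. Therefore the integer vectors
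\[
w_i:=\tau\, v_{e_i},\qquad i=1,\dots,g,
\]
are the columns of the matrix
\begin{equation}\label{W}
W:=\tau AQ^{-1}.
\end{equation}
The matrix $W$ determines $A$. If $A\in\A_d(R)$, then the entries of $W$ lie in $[-C_0R,C_0R]$, for a constant $C_0\ge1$.

\begin{Prop}\label{trivial}
If $d\ge2$ and $A\in\A_d(R)$, then $X_A$ hides a face-to-face periodic tiling of size $O(R^d)$.
\end{Prop}

\begin{proof}
For each edge $e$, the integer vector $\tau v_e$ has entries $O(R)$. As $d\ge2$, it is killed by a nonzero covector $\xi_e$ with coefficients $O(R)$. Consider the hyperplanes $\xi_e=\xi_e(x_e)+k$, for all edges $e$ and all $k\in\ze$, together with the integer translates of the coordinate hyperplanes. They cut out a face-to-face periodic tiling, and their union contains $X_A$ by \eqref{crystal}. Only $O(R)$ of them meet the unit cube, so they divide it into $O(R^d)$ cells.
\end{proof}

\subsection{Counting coverings}

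We use Ekedahl's sieve in the following form.

\begin{Thm}\label{sieve}
Let $Y$ be a closed subscheme of $\mathbb A^m_\ze$ whose generic fiber has codimension at least $2$. The set of points of $\ze^m$ whose reduction lies outside $Y(\mathbb F_p)$ for every prime $p$ has density $\prod_p(1-\#Y(\mathbb F_p)/p^m)$ with respect to the boxes $[-R,R]^m$. This density is positive if no factor vanishes.
\end{Thm}

\begin{proof}
See \cite{Ek}.
\end{proof}

An integer matrix defines a surjection $\ze^g\to\ze^d$ if and only if it has rank $d$ modulo every prime. The matrices of smaller rank form a locus of codimension $g-d+1$. So for $d<g$ there is a constant $C_1>0$ such that
\begin{equation}\label{many}
\#\A_d(R)\ge C_1R^{dg}\quad\text{for all }R\ge1.
\end{equation}

\subsection{Flat directions of a hidden tile}

The obstruction to a hidden tile comes from Khinchine's flatness theorem.

\begin{Thm}\label{flatness}
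There is a constant $F=F(d)\ge1$ such that every convex body in $\re^d$ with no integer point in its interior has width at most $F$ along some nonzero covector.
\end{Thm}

\begin{proof}
See \cite{Kh} and \cite{KL}.
\end{proof}

\begin{Lem}\label{flat}
Let $P$ be a convex body whose interior does not meet $X_A$. For every $i\in\{1,\dots,g\}$ there is a nonzero covector $\xi_i$ such that
\[
\wid_{\xi_i}(P)\le F\quad\text{and}\quad|\xi_i(w_i)|\le\tau F.
\]
\end{Lem}

\begin{proof}
Let $S$ be the segment $x_{e_i}+[0,1]\,v_{e_i}$. The interior of the convex body $P-S$ is $\inte(P)-S$. It contains no integer point, because $\inte(P)$ does not meet $S+\ze^d$. By Theorem \ref{flatness}, some nonzero covector $\xi_i$ satisfies
\[
\wid_{\xi_i}(P)+|\xi_i(v_{e_i})|=\wid_{\xi_i}(P-S)\le F.\qedhere
\]
\end{proof}

If $P$ is long and thin, the covectors $\xi_i$ may be very large. The next lemma bounds them in a basis that depends on $P$.

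\begin{Lem}\label{adapted}
Let $P$ be a tile of a periodic tiling, with $\vol P\ge1/N$. There is a basis $b_1,\dots,b_d$ of $\ze^d$ such that, for every linear form $\xi$ and every $l$,
\[
|\xi(b_l)|\le d\,2^dN\,\wid_\xi(P).
\]
\end{Lem}

\begin{proof}
Let $\lambda_1\le\dots\le\lambda_d$ be the successive minima of the symmetric convex body $K:=P-P$ with respect to $\ze^d$. Distinct integer translates of $P$ have disjoint interiors. So the interior of $K$ contains no nonzero integer point, and $\lambda_1\ge1$. Since $K$ contains a translate of $P$, we have $\vol K\ge1/N$. Minkowski's second theorem \cite[Chapter VIII]{Ca} states that $\lambda_1\cdots\lambda_d\vol K\le2^d$. It follows that $\lambda_d\le2^dN$.

Choose linearly independent integer vectors $a_1,\dots,a_d$ in $\lambda_dK$. The integer points of the parallelepiped $\sum_l[0,1]\,a_l$ include a basis $b_1,\dots,b_d$ of $\ze^d$: for $b_l$, take one of them in the span of $a_1,\dots,a_l$ with the least positive coefficient of $a_l$. This basis lies in $d\lambda_dK$, and $|\xi|\le\wid_\xi(P)$ on $K$.
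\end{proof}

\section{Voronoi tilings}

A Voronoi cell has bounded diameter as long as the metric stays in a compact family. In that case the covectors of Lemma \ref{flat} range over a finite set, and a single edge gives an obstruction.

\begin{Thm}\label{main1}
Let $1\le d<g$ and $N\ge1$. Let $\mathcal V(R)$ be the set of the matrices $A\in\A_d(R)$ such that $X_A$ hides the Voronoi tiling of some nonempty $\ze^d$-invariant set with at most $N$ orbits. Then
\[
\lim_{R\to\infty}\frac{\#\mathcal V(R)}{\#\A_d(R)}=0.
\]
\end{Thm}

\begin{proof}
For $\epsilon>0$, let $\mathcal K_\epsilon$ be the compact set of the real $d\times g$ matrices $B$ with entries in $[-1,1]$ and $\det(BB^t)\ge\epsilon$. Let $\mu_\epsilon$ be the volume of its complement in $[-1,1]^{dg}$. Then $\mu_\epsilon\to0$ as $\epsilon\to0$. For fixed $\epsilon$, at most $(\mu_\epsilon+o(1))R^{dg}$ matrices $A\in\A_d(R)$ satisfy $A/R\notin\mathcal K_\epsilon$.

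The norm $|\cdot|_B$ is defined for every real matrix $B$ of rank $d$, and it depends continuously on $B$. So there is $\lambda\ge1$ such that
\[
\lambda^{-1}\|x\|\le|x|_B\le\lambda\|x\|\quad\text{for all }B\in\mathcal K_\epsilon\text{ and }x\in\re^d.
\]

Let $A\in\mathcal V(R)$ with $A/R\in\mathcal K_\epsilon$. The norms $|\cdot|_A$ and $|\cdot|_{A/R}$ are proportional, so they define the same Voronoi tilings. Let $P$ be a cell of the hidden Voronoi tiling with $\vol P\ge1/N$, and let $p$ be its center. For $x\in P$, choose $z\in\ze^d$ with $\|x-p-z\|\le\sqrt d/2$. The point $p+z$ is also a center, so $|x-p|_A\le|x-p-z|_A$. Hence $\|x-p\|\le\lambda^2\sqrt d/2$, and $P$ has diameter at most $\delta:=\lambda^2\sqrt d$.

Let $\xi_1$ be the covector given by Lemma \ref{flat}. The cell $P$ lies in a slab of thickness at most $F/\|\xi_1\|$. Therefore
\[
\frac1N\le\vol P\le\frac{\delta^{d-1}F}{\|\xi_1\|}.
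\]
Thus $\xi_1$ belongs to a finite set that does not depend on $A$ or $R$. For each nonzero covector $\xi$, there are $O(R^{dg-1})$ integer matrices $W$ with entries in $[-C_0R,C_0R]$ and with $|\xi(w_1)|\le\tau F$. Since $W$ determines $A$, we obtain
\[
\limsup_{R\to\infty}\frac{\#\mathcal V(R)}{R^{dg}}\le\mu_\epsilon.
\]
We conclude by letting $\epsilon\to0$ and using \eqref{many}.
\end{proof}

\begin{Rem}\label{bcc}
Large entries are not needed for a counterexample. Let $d\ge2$, let $\Gamma$ be the bouquet with $d+1$ loops, and let the kernel of $A$ be generated by the sum of the loops. Then $E_A$ is the hyperplane of $\re^{d+1}$ where the coordinates add up to zero. The segments of the crystal are parallel to the projections $u_1,\dots,u_{d+1}$ of the unit vectors, which generate the lattice $A_d^*$.

The Voronoi cell of this lattice is the permutohedron \cite[Chapter 21]{CS}. Its facets are orthogonal to the vectors $u_S:=\sum_{i\in S}u_i$, where $S$ is a nonempty proper subset of $\{1,\dots,d+1\}$. The inner product of $u_1$ and $u_S$ is
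\[
1-\frac{\#S}{d+1}\quad\text{if }1\in S,\qquad\text{and}\qquad-\frac{\#S}{d+1}\quad\text{if }1\notin S.
\]
It is never zero. So a segment parallel to $u_1$ meets the walls of any translate of the Voronoi tiling in finitely many points, and no such translate is hidden.

For $d=3$, this crystal is the body-centered cubic lattice with its nearest-neighbor bonds. For $d=2$, it is the triangular lattice. In the latter case the complement of the crystal consists of open triangles of area $1/2$, so no tiling of size $1$ is hidden, whatever its shape.
\end{Rem}

\section{Coverings of small rank}

We now allow tiles of any convex shape. We will show that, for $d^2\le g$, a hidden tiling of small size forces one of a short list of determinants in $w_1,\dots,w_g$ to be unusually small. A count of such matrices then gives Theorem \ref{main2}.

\subsection{Disjoint bases and small values}

\begin{Thm}\label{edmonds}
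Let $(c_i)_{i\in I}$ be a finite family spanning a vector space $U$. Suppose that, for every subspace $U'\subseteq U$, we have
\[
\#\{i\in I : c_i\notin U'\}\ge d\,(\dim U-\dim U').
\]
Then $I$ contains $d$ disjoint subsets, each of which indexes a basis of $U$.
\end{Thm}

\begin{proof}
This is the theorem of Edmonds \cite{Ed} on disjoint bases, for a linear matroid.
\end{proof}

The next lemma rests on the standard representation of a union of linear matroids by tensors with generic second factors.

\begin{Lem}\label{tensor}
Let $c=(c_1,\dots,c_{d^2})$ be a tuple of nonzero vectors of $\ze^d$. There are an integer $k\in\{1,\dots,d\}$, a set $J\subseteq\{1,\dots,d^2\}$ with $kd$ elements, and a projection $\rho\col\re^d\to\re^k$ onto $k$ of the coordinates, with the following properties:
\begin{itemize}
\item[(i)] $\rho$ maps the span of the vectors $c_i$, $i\in J$, isomorphically onto $\re^k$;
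\item[(ii)] the determinant $\Delta_c$ of the $kd\times kd$ matrix with rows $\rho(c_i)\ox y_i$, $i\in J$, is a nonzero polynomial in the coordinates of the vectors $y_i\in\re^d$.
\end{itemize}
\end{Lem}

\begin{proof}
Call a nonzero subspace $U\subseteq\re^d$ \emph{heavy} if $c_i\in U$ for at least $d\dim U$ indices $i$. The space $\re^d$ is heavy. Let $U$ be a minimal heavy subspace, let $k:=\dim U$, and let $I:=\{i : c_i\in U\}$.

A proper subspace $U'$ of $U$ contains $c_i$ for at most $d\dim U'$ indices. For $U'\ne0$ this follows from minimality, and for $U'=0$ it holds because every $c_i$ is nonzero. Hence the family $(c_i)_{i\in I}$ spans $U$ and satisfies the hypothesis of Theorem \ref{edmonds}. Let $J_1,\dots,J_d$ be disjoint subsets of $I$ indexing bases of $U$, and let $J$ be their union. Choose $\rho$ injective on $U$. This gives (i).

To prove (ii), let $y_i$ be the $l$-th unit vector for every $i\in J_l$. After permuting rows and columns, the matrix is block diagonal. Its $l$-th block has rows $\rho(c_i)$, $i\in J_l$, so it is invertible. Thus $\Delta_c$ does not vanish at this point.
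\end{proof}

The polynomial $\Delta_c$ has integer coefficients and total degree $kd$, and it has degree at most $1$ in each variable. The small values of such a polynomial can be counted by the induction familiar from the Schwartz--Zippel lemma.

\begin{Lem}\label{small}
Let $\Delta\in\ze[z_1,\dots,z_m]$ have total degree $s\ge1$ and degree at most $1$ in each variable. For $t,L\ge1$, the number of integer points of $[-L,L]^m$ at which $|\Delta|\le t^s$ is at most
\[
s\,(2t+1)(2L+1)^{m-1}.
\]
\end{Lem}

\begin{proof}
We may assume that $z_1$ occurs in a monomial of degree $s$. Write $\Delta=z_1\Delta_1+\Delta_0$, where $\Delta_0$ and $\Delta_1$ do not involve $z_1$. Then $\Delta_1$ is nonzero, of total degree $s-1$.

If $|\Delta_1|\ge t^{s-1}$ at $(z_2,\dots,z_m)$, then the inequality $|\Delta|\le t^s$ confines $z_1$ to an interval of length at most $2t$. This accounts for at most $(2t+1)(2L+1)^{m-1}$ points. For $s=1$ there are no other points, since $\Delta_1$ is a nonzero integer. For $s>1$, the number of points with $|\Delta_1|<t^{s-1}$ is at most $(s-1)(2t+1)(2L+1)^{m-1}$ by induction.
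\end{proof}

\subsection{The size of a hidden tiling}

\begin{Thm}\label{main2}
Suppose that $d\ge 1$ and $d^2\le g$. For $N,R\ge1$, let $\mathcal T(N,R)$ be the set of the matrices $A\in\A_d(R)$ such that $X_A$ hides a periodic tiling of size at most $N$. Then
\[
\frac{\#\mathcal T(N,R)}{\#\A_d(R)}=O\big(N^{d^3+1}R^{-1/d^2}\big).
\]
\end{Thm}

\begin{proof}
Set $M:=d\,2^dNF$. Let $\mathcal C$ be the set of the $d^2$-tuples of nonzero vectors of $\ze^d$ with entries in $[-M,M]$. We have
\begin{equation}\label{patterns}
\#\mathcal C\le(2M+1)^{d^3}.
\end{equation}
For each $c\in\mathcal C$, fix $k$, $J$, $\rho$ and $\Delta_c$ as in Lemma \ref{tensor}, and put $s_c:=kd$. We write $\Delta_c(W)$ for the value of $\Delta_c$ at $y_i=w_i$. This makes sense because $d^2\le g$.

\smallskip

\emph{\bf Step 1}. We claim that there is a constant $C_2\ge1$ with the following property: for every $A\in\mathcal T(N,R)$, some $c\in\mathcal C$ satisfies
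\begin{equation}\label{detbound}
|\Delta_c(W)|\le C_2M^{s_c}R^{s_c-1}.
\end{equation}

Let $P$ be a tile of the hidden tiling with $\vol P\ge1/N$. Let $\xi_1,\dots,\xi_{d^2}$ be covectors given by Lemma \ref{flat}, and let $b_1,\dots,b_d$ be a basis given by Lemma \ref{adapted}. Put
\[
c_i:=(\xi_i(b_1),\dots,\xi_i(b_d)).
\]
By the two lemmas, the tuple $c=(c_i)$ belongs to $\mathcal C$. Write $s:=s_c$.

The covector $\xi_i$ is the image of $c_i$ under a linear map that does not depend on $i$. By Lemma \ref{tensor}(i), for $i\in J$ the vector $c_i$ is in turn the image of $\rho(c_i)$ under a linear map that does not depend on $i$. Hence there is a real $k\times d$ matrix $\beta$ such that
\begin{equation}\label{beta}
\xi_i(x)=\rho(c_i)^t\,\beta\,x\quad\text{for all }i\in J\text{ and }x\in\re^d.
\end{equation}
Let $|\beta|$ be the largest absolute value of an entry of $\beta$. Each $\xi_i$ has a coefficient that is a nonzero integer, so \eqref{beta} gives
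\begin{equation}\label{lower}
1\le kM|\beta|.
\end{equation}

Now put $x=w_i$ in \eqref{beta}. We obtain $s$ linear equations in the $s$ entries of $\beta$. The matrix of this system has rows $\rho(c_i)\ox w_i$. Its determinant is $\Delta_c(W)$, and its entries are at most $MC_0R$ in absolute value. The right-hand sides $\xi_i(w_i)$ are at most $\tau F$ in absolute value. Multiplying by the adjugate matrix, we find
\[
|\Delta_c(W)|\,|\beta|\le s!\,\tau F\,(MC_0R)^{s-1}.
\]
Together with \eqref{lower} and $s\le d^2$, this proves \eqref{detbound}.

\smallskip

\emph{\bf Step 2}. Fix $c\in\mathcal C$ and put $t:=C_2MR^{1-1/d^2}$. Since $1\le s_c\le d^2$, the right-hand side of \eqref{detbound} is at most $t^{s_c}$. Apply Lemma \ref{small} with $m=dg$ and $L=C_0R$. The number of integer matrices $W$ with entries in $[-C_0R,C_0R]$ that satisfy \eqref{detbound} is
\[
O\big(tR^{dg-1}\big)=O\big(MR^{dg-1/d^2}\big).
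\]
We sum over $c$, using \eqref{patterns} and the fact that $W$ determines $A$. This gives
\[
\#\mathcal T(N,R)=O\big(N^{d^3+1}R^{dg-1/d^2}\big).
\]
Finally, $d<g$ because $d^2\le g$ and $g\ge2$, so the theorem follows from \eqref{many}.
\end{proof}

\begin{Rem}
Let $2\le d\le\sqrt g$ and $0<\kappa<1/(d^5+d^2)$. By Theorem \ref{main2} and Proposition \ref{trivial}, for almost all $A\in\A_d(R)$ the least size of a tiling hidden in $X_A$ lies between $R^\kappa$ and $O(R^d)$.
\end{Rem}

\section{Coverings of large rank}

The hyperplanes of Proposition \ref{trivial} cut out a tiling of size $1$ if they form just $d$ parallel families, defined by a basis of the lattice of covectors. To arrange this, we cut the crystal into pieces of decreasing dimension and place each piece in one family.

\subsection{From short walks to a single tile}

\begin{Lem}\label{basis}
Let $V_1,\dots,V_d$ be rational subspaces of $\re^d$ with $\dim V_j\le d-j$. The lattice of covectors has a basis $\xi_1,\dots,\xi_d$ such that $\xi_j$ vanishes on $V_j$ for every $j$.
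\end{Lem}

\begin{proof}
Let $\Lambda$ be the lattice of covectors, and let $\Lambda_j\subseteq\Lambda$ consist of those vanishing on $V_j$. It is a direct summand of rank at least $j$. So its image in $\Lambda/p\Lambda$ has dimension at least $j$, for every prime $p$.

Suppose that $\xi_1,\dots,\xi_{j-1}$ have been chosen and are part of a basis of $\Lambda$. Let $\overline\Lambda$ be the quotient of $\Lambda$ by their span. It is free of positive rank. Let $\overline\Lambda_j$ be the image of $\Lambda_j$ in $\overline\Lambda$. If $\overline\Lambda_j\subseteq p\overline\Lambda$ for a prime $p$, then the image of $\Lambda_j$ in $\Lambda/p\Lambda$ lies in the span of $j-1$ vectors, which is impossible. Hence the first elementary divisor of $\overline\Lambda_j$ in $\overline\Lambda$ is $1$, and $\overline\Lambda_j$ contains a primitive vector of $\overline\Lambda$. Let $\xi_j\in\Lambda_j$ be a lift of this vector. Then $\xi_1,\dots,\xi_j$ are part of a basis of $\Lambda$, and we continue by induction.
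\end{proof}

The proof of the next lemma uses the standard construction of a postman tour; see \cite{EJ}.

\begin{Lem}\label{tour}
For every covering $A$ of $\Gamma$, there is a polygonal curve $\gamma\subset\re^d$, made of at most $5g-6$ segments with rational endpoints, such that $X_A=\gamma+\ze^d$.
\end{Lem}

\begin{proof}
Delete vertices of valence $1$ until none remains, and then suppress the vertices of valence $2$. The resulting graph $\Gamma_0$ has genus $g$, and all its vertices have valence at least $3$. So it has at most $2g-2$ vertices and at most $3g-3$ edges. By Section \ref{standard}, the deleted edges are collapsed to points in the crystal, and every edge of $\Gamma_0$ is realized by one $\ze^d$-orbit of straight segments. These segments have rational endpoints, and some may be reduced to a point.

Let $T$ be a spanning tree of $\Gamma_0$. Pair up the vertices of odd valence, join the two vertices of each pair by a path in $T$, and double the edges that lie on an odd number of these paths. In the resulting connected graph all valences are even. An Euler tour of it gives a closed walk in $\Gamma_0$ that uses every edge and has length at most
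\[
(3g-3)+(2g-3)=5g-6.
\]
Let $\gamma$ be the image in $\re^d$ of a lift of this walk to the covering. It contains a segment of each orbit, so $X_A=\gamma+\ze^d$.
\end{proof}

\begin{Thm}\label{main3}
Suppose that $d(d-1)\ge10g-12$, as is the case when $d\ge\sqrt{10g}+1$. For every covering $A$ of $\Gamma$ of rank $d$, the crystal $X_A$ hides a face-to-face tiling by the $\ze^d$-translates of one parallelepiped.
\end{Thm}

\begin{proof}
Let $\gamma$ be as in Lemma \ref{tour}. By hypothesis,
\[
\sum_{j=1}^d(d-j)=\frac{d(d-1)}2\ge5g-6.
\]
So we can cut $\gamma$ into consecutive polygonal curves $\gamma_1,\dots,\gamma_d$, where $\gamma_j$ has at most $d-j$ segments and may be a single point. Choose a point $q_j\in\gamma_j$, and let $V_j$ be the span of the directions of the segments of $\gamma_j$. Then $V_j$ is a rational subspace of dimension at most $d-j$, and $\gamma_j\subseteq q_j+V_j$.

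Let $\xi_1,\dots,\xi_d$ be a basis given by Lemma \ref{basis}, and set
\[
P:=\{x\in\re^d : 0\le\xi_j(x-q_j)\le1\text{ for }j=1,\dots,d\}.
\]
The map $(\xi_1,\dots,\xi_d)$ is an automorphism of $\ze^d$, and it sends $P$ to a translate of the unit cube. Hence the $\ze^d$-translates of $P$ form a face-to-face tiling. On $\gamma_j+\ze^d$, the function $\xi_j(x-q_j)$ takes only integer values. In the interior of a tile, it takes no integer value. Since $X_A$ is the union of the sets $\gamma_j+\ze^d$, the tiling is hidden in $X_A$.
\end{proof}

\begin{Rem}
The tiling just constructed is the Voronoi tiling of a coset of $\ze^d$ for the quadratic form $\xi_1^2+\dots+\xi_d^2$. For almost all coverings with $d<g$, this form is not proportional to $|\cdot|_A^2$, by Theorem \ref{main1}.
\end{Rem}

\subsection{Sharpness for bouquets}

The coverings of a bouquet are the Cayley graphs of $\ze^d$. They show that the hypothesis $d^2\le g$ of Theorem \ref{main2} cannot be weakened to $(d-1)^2\le g$.

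\begin{Prop}\label{sharp}
Let $d\ge3$, and let $\Gamma$ be the bouquet with $g=(d-1)^2$ loops. The proportion of the matrices $A\in\A_d(R)$ for which $X_A$ hides a periodic tiling of size $1$ stays bounded away from $0$ as $R\to\infty$.
\end{Prop}

\begin{proof}
Here $\pi$ is the identity. So the vectors $v_e$ are the columns of $A$, and $X_A$ is the union of the sets $\re v_e+\ze^d$. Divide the columns of a $d\times g$ matrix $A$ into $d-1$ blocks $A_1,\dots,A_{d-1}$ of $d-1$ columns each, and put
\[
\xi_j(x):=\det(A_j\mid x),\qquad j=1,\dots,d-1.
\]
Let $Y\subset\mathbb A^{dg}_\ze$ be the subscheme defined by the maximal minors of the $(d-1)\times d$ matrix of coefficients of $\xi_1,\dots,\xi_{d-1}$.

Suppose that an integer matrix $A$ lies outside $Y$ modulo every prime. Then $A_1$ and $A_2$ span distinct hyperplanes modulo every prime, so $A$ is surjective. Moreover, $\xi_1,\dots,\xi_{d-1}$ extend to a basis $\xi_1,\dots,\xi_d$ of the lattice of covectors. Every column of $A$ is killed by some $\xi_j$. Hence $X_A$ lies in the union of the hyperplanes $\xi_j=k$, for $1\le j\le d$ and $k\in\ze$, and these hyperplanes cut out a tiling of size $1$.

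It remains to check the hypotheses of Theorem \ref{sieve}. Over $\mathbb C$, the form $\xi_j$ vanishes exactly when $A_j$ has rank at most $d-2$, which is a condition of codimension $2$. Away from these loci we have a map
\[
A\longmapsto([\xi_1],\dots,[\xi_{d-1}])\in(\mathbb P^{d-1})^{d-1}.
\]
It is equivariant for the group $(\mathrm{GL}_d)^{d-1}$, which acts transitively on the target. So it is surjective and its fibers all have the same dimension. The linearly dependent tuples have codimension $2$ in the target. Thus the generic fiber of $Y$ has codimension at least $2$.

Finally, let the columns of $A_j$ be the unit vectors other than the $j$-th. Then $\xi_j$ is the $j$-th coordinate up to sign, so this matrix lies outside $Y$ modulo every prime. No factor in Theorem \ref{sieve} vanishes, and the matrices considered above have positive density.
\end{proof}

\end{document}
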